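\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}\newcommand{\cW}{\mathcal W}
\newcommand{\im}{\operatorname{Im}}\newcommand{\re}{\operatorname{Re}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\title[Zeta functions of arbitrary tame pairs]{A P\'olya--Carlson dichotomy for coincidence Reidemeister zeta functions of arbitrary tame pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the coincidence Reidemeister zeta function of an arbitrary tame pair of endomorphisms of a torsion-free nilpotent group of finite rank. The Reidemeister numbers of the iterates are always majorised by a linear recurrence. We prove that the circle determined by its growth rate is a natural boundary unless, on each residue class to some modulus, these numbers are recurrent or grow exponentially more slowly. No commutativity, hyperbolicity or finiteness condition is needed.

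A complete dichotomy follows for all minimax groups, and for many groups that involve infinitely many primes: the logarithmic derivative of the zeta function is rational, or it is meromorphic in a disc whose boundary is a natural boundary.
\end{abstract}

\maketitle

\section{Introduction}

Nielsen theory sorts the coincidence points of two continuous maps into classes. On the level of fundamental groups these become twisted conjugacy classes, and iterating the maps leads to a zeta function; see \cite{Fe00} for background. This paper concerns the analytic nature of that function.

Let $\varphi,\psi$ be endomorphisms of a group $G$. The rule $y\mapsto(g\varphi)^{-1}y(g\psi)$ defines an action of $G$ on itself, and the number of orbits is the \emph{coincidence Reidemeister number} $R(\varphi,\psi)$. The pair is \emph{tame} if $R(n)=R(\varphi^n,\psi^n)$ is finite for all $n\in\N$. In this case we put
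\[
Z(s)=\exp\Big(\sum_{n\ge1}\frac{R(n)}n s^n\Big),\qquad Z^*(s)=\frac{sZ'(s)}{Z(s)}=\sum_{n\ge1}R(n)s^n .
\]

Throughout, $G$ is torsion-free nilpotent of finite Pr\"ufer rank and $(\varphi,\psi)$ is tame. Let $A$ be the direct sum of the factors of the isolated lower central series of $G$, and let $V=\Q\otimes A$. For a prime $p$, let $D_p$ be the maximal divisible submodule of $\Z_p\otimes A$. It is a $\Q_p$-vector space. The two endomorphisms act on all of these, and we set
\[
\Delta(n)=\det(\varphi^n-\psi^n\mid V),\qquad \Delta_p(n)=\det(\varphi^n-\psi^n\mid D_p).
\]
Let $\mathbf P$ be the set of primes $p$ with $|\Delta_p(n)|_p\ne1$ for some $n$. It is empty if $G$ is finitely generated and finite if $G$ is minimax.

Fel'shtyn and Klopsch \cite[Thm.~1.4]{FK}, extending work of Bell, Miles and Ward \cite{BMW}, proved that $Z$ is rational or has its circle of convergence as a natural boundary. They make three assumptions:
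\begin{enumerate}
\item[(T)] $\varphi$ and $\psi$ are simultaneously triangularisable on $\overline\Q\otimes V$;
\item[(H)] paired eigenvalues have different complex absolute values;
\item[(F)] only finitely many primes contribute, so that $\mathbf P$ is finite.
\end{enumerate}
Baril Boudreau, Holmes and Nguyen \cite{BHN} removed (H) in the setting of \cite{BMW}. More generally, they treat perturbations of `stable' linear recurrences at finitely many places, and they note the lack of a general approach for infinitely many places. The later results on pairs in \cite{BFZ,FS} retain a commutativity condition. Some change in the conclusion is unavoidable without (T): in \cite[Ex.~4.5]{FK} one has $Z(s)=\exp(s/(1-s)^2)$. Here is another outcome.

\begin{Ex}\label{ex:alg}
On $G=\Z^2$ take $\varphi=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\psi=\left(\begin{smallmatrix}2&0\\0&0\end{smallmatrix}\right)$. Then $R(n)=2^n-1$ for even $n$ and $R(n)=1$ for odd $n$. Hence $Z(s)=(1+s)/\sqrt{1-4s^2}$.
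\end{Ex}

Our aim is to treat all tame pairs. By a \emph{recurrence} we mean a sequence of algebraic numbers that eventually satisfies a linear recurrence with constant coefficients. A \emph{majorant} is a recurrence $U$ of non-zero rational numbers such that the numerator of $R(n)/U(n)$, in lowest terms, is $e^{o(n)}$. It is \emph{sharp} if
\[
\limsup_{n\equiv a\ (\mathrm{mod}\ m)}|R(n)/U(n)|^{1/n}=1\qquad\text{for all } a,m\in\N .
\]

\begin{Thm}\label{thm:main}
Let $(\varphi,\psi)$ be any tame pair of endomorphisms of a torsion-free nilpotent group of finite Pr\"ufer rank.

\textup{(1)} We have $R(n)=|\Delta(n)|_\infty\prod_p|\Delta_p(n)|_p$ for all $n$, and a majorant exists, namely the standard majorant \eqref{eq:standard}.

\textup{(2)} Let $U$ be any majorant and $\Lambda=\limsup|U(n)|^{1/n}$. Exactly one of the following holds.
\begin{enumerate}[\rm(i)]
\item The circle $|s|=1/\Lambda$ is a natural boundary for $Z$.
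\item There is $m\in\N$ such that, on each residue class modulo $m$, either $R$ is a recurrence or $\limsup R(n)^{1/n}<\Lambda$. In particular, $Z^*$ is meromorphic in a disc of radius greater than $1/\Lambda$.
\end{enumerate}

\textup{(3)} Suppose that $U$ is a sharp majorant. Exactly one of the following holds.
\begin{enumerate}[\rm(a)]
\item $Z^*$ is rational, and so $Z(s)=e^{Q(s)}\prod_{j=1}^r(1-w_js)^{-c_j}$ with $Q\in\overline\Q(s)$ and $w_j,c_j\in\overline\Q$.
\item For some $\rho\le1$ the function $Z^*$ is meromorphic in $|s|<\rho$ with finitely many poles, and $|s|=\rho$ is a natural boundary for $Z^*$ and for every branch of $Z$.
\end{enumerate}
Case \textup{(a)} occurs if and only if $R(n)/U(n)$ is eventually a rational function of $n$ on each residue class to some modulus.

\textup{(4)} The standard majorant is sharp if $\mathbf P$ is finite, and more generally if
\begin{equation}\label{eq:thin}
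\liminf_{x\to\infty}\ \#\{p\in\mathbf P\mid p\le x\}\cdot\frac{\log\log x}{\log x}=0 .
\end{equation}
\end{Thm}

\begin{Cor}\label{cor:finite}
If $\mathbf P$ is finite, then \textup{(a)} or \textup{(b)} holds. Case \textup{(a)} occurs if and only if, on each residue class to some modulus, the sign of $\Delta(n)$ is eventually constant and each $\log|\Delta_p(n)|_p$ is eventually an affine function of $n$.
\end{Cor}

Thus (T) and (H) are removed altogether, and parts (1) and (2) have no hypothesis beyond tameness. Condition \eqref{eq:thin} holds for a comeagre family of sets of primes. Under (T), we recover the criterion of \cite{FK} without (H) and with a growth condition in place of (F); see Theorem~\ref{thm:triang}. Without (T), natural boundaries occur already for $G=\Z^2$, and for $G=\Z^4$ they can lie strictly outside the circle of convergence; see Examples~\ref{ex:Z2} and~\ref{ex:Z4}.

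One case remains open. If there is no sharp majorant, the conclusion of (3) can fail because $Z^*$ has infinitely many poles (Example~\ref{ex:poles}). We do not know whether it holds for every tame pair once infinitely many poles are allowed.

Section~\ref{sec:formula} establishes the formula and the standard majorant. Section~\ref{sec:analysis} contains two facts from function theory. Section~\ref{sec:quotient} is the core of the paper. There we show that analytic continuation forces $R(n)/U(n)$ to be, class by class, a rational function or exponentially small, with no prior bound on its height. Section~\ref{sec:dichotomy} gives the triangularisable case, the examples and the proof of Theorem~\ref{thm:main}.

Several ideas come from elsewhere. The use of the Subspace Theorem to separate dominant roots follows \cite{BHN}. Integer-valued polynomial multipliers were brought into this subject in \cite{BNZ}; see also \cite{BGNS}. We construct ours by Siegel's lemma and extrapolate as in transcendence theory. Lemma~\ref{lem:small} is a finite form of the classical logarithmic integral argument \cite{Ko}. The first step of Proposition~\ref{prop:gap} is akin to density versions of the Skolem--Mahler--Lech theorem such as \cite{BGT}.

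\section{An explicit formula and the standard majorant}\label{sec:formula}

We fix embeddings of $\overline\Q$ into $\C$ and into each $\overline\Q_p$. The absolute logarithmic Weil height is denoted by $h$.

\subsection{The formula}
The following removes (T) from \cite[Prop.~3.4]{FK}, using the same local decomposition.

\begin{Prop}\label{prop:formula}
For all $n$ and $p$ we have $\Delta(n)\neq0$ and
\[
|R(n)|_p=|\Delta(n)/\Delta_p(n)|_p,\qquad R(n)=|\Delta(n)|_\infty\prod\nolimits_p|\Delta_p(n)|_p .
\]
There is a finite set $\cW$ of recurrences without zeros that contains $\Delta$, $\Delta_p$ and $\Delta/\Delta_p$ for all $p$.
\end{Prop}

\begin{proof}
By \cite[Thm.~1.4(1)]{FK}, $R(n)$ is the product of the Reidemeister numbers on the factors of the isolated lower central series. So it is the order of the cokernel of $\alpha=\varphi^n-\psi^n$ on $A$. As this is finite, $\Delta(n)\ne0$. The $p$-part of the cokernel is the cokernel of $\alpha$ on $\Z_p\otimes A$. The map $\alpha$ is bijective on $D_p$, and $(\Z_p\otimes A)/D_p$ is a free $\Z_p$-module of finite rank \cite[Thm.~20]{Ka}. This gives the first identity, and the product formula gives the second.

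Let $W_1,\dots,W_k$ be the composition factors of $\overline\Q\otimes V$ under the algebra generated by $\varphi$ and $\psi$. They remain simple over $\overline\Q_p$, by Burnside's theorem. By the Jordan--H\"older theorem, $\Delta_p$ and $\Delta/\Delta_p$ are subproducts of $\Delta(n)=\prod_i\det(\varphi^n-\psi^n\mid W_i)$. Each factor is a recurrence. Take for $\cW$ the set of all subproducts.
\end{proof}

\subsection{Recurrences}
Given finitely many recurrences without zeros, write the group generated by their non-zero characteristic roots as the product of a torsion-free group $\Gamma$ and a finite group. We call the order $m_0$ of the finite group an \emph{admissible modulus}. On each residue class modulo $m_0$, each of the recurrences has the form
\begin{equation}\label{eq:normal}
w(n)=\sum\nolimits_i c_i(n)\mu_i^n\qquad(n\ge n_0),
\end{equation}
with distinct $\mu_i\in\Gamma$ and non-zero polynomials $c_i$.

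\begin{Lem}\label{lem:subspace}
Let $v$ be a place of a number field $K$. Let $\lambda_1,\dots,\lambda_k\in K^\times$ be such that no $\lambda_i/\lambda_j$ with $i\ne j$ is a root of unity. There are $C\ge1$ and a function $\omega_0(n)=o(n)$ with the following property. If $n$ is large and $b_1,\dots,b_k\in K$ are not all zero and have height at most $H\le n/C$, then
\[
\Big|\sum\nolimits_i b_i\lambda_i^n\Big|_v\ge e^{-CH-\omega_0(n)}\max_{b_i\ne0}|\lambda_i|_v^n .
\]
\end{Lem}

\begin{proof}
We use \cite[Thm.~2]{Ev}. Let $S$ be a finite set of places containing the infinite ones, with absolute values normalised to satisfy the product formula. Let $\varnothing\neq T\subseteq S$ and $\epsilon>0$. If $x_1,\dots,x_l$ are integers of $K$ without vanishing subsums, and $X$ is the largest modulus of their conjugates, then
\[
\Big(\prod_i\prod_{u\in S}\|x_i\|_u\Big)\prod_{u\in T}\|x_1+\dots+x_l\|_u\gg_\epsilon X^{-\epsilon}\prod_{u\in T}\max_i\|x_i\|_u .
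\]
Choose $g\in\N$ such that all $g\lambda_i$ are integral, and $S\ni v$ such that $g$ and the $\lambda_i$ are $S$-units. Let $b=e^{O(H)}$ be a common denominator of the $b_i$. Consider the non-zero numbers among $x_i=bg^nb_i\lambda_i^n$. We have $\prod_{u\in S}\|x_i\|_u=e^{O(H)}$ and $X=e^{O(n)}$.

Suppose that $x_1+\dots+x_l=0$ is a minimal vanishing subsum. The inequality for $x_1,\dots,x_{l-1}$ and $T=S$ gives $\prod_{u\in S}\max_{i\le l}\|x_i\|_u\le e^{O(H)+o(n)}$. But this product is at least $e^{\beta n-O(H)}$, where $\beta$ is a fixed positive multiple of $h(\lambda_1/\lambda_l)>0$. This is impossible for large $C$ and $n$. So no subsum vanishes, and the inequality with $T=\{v\}$ proves the lemma.
\end{proof}

In particular, on the residue class in \eqref{eq:normal} and at every place $v$,
\begin{equation}\label{eq:growth}
\lim|w(n)|_v^{1/n}=\max\nolimits_i|\mu_i|_v .
\end{equation}

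\begin{Lem}\label{lem:zeros}
For $k\in\N$ and $\beta>0$ there is $B$ with the following property. Let $\gamma_i,\mu_i$, $1\le i\le k$, be non-zero elements of a finite field, such that each $\mu_i/\mu_j$ with $i\ne j$ has order greater than $B$. Then the set of $t\in\Z$ with $\sum_i\gamma_i\mu_i^t=0$ has density less than $\beta$.
\end{Lem}

\begin{proof}
Use induction on $k$, the case $k=1$ being trivial. Suppose that the density is at least $\beta$. At least half of the gaps between consecutive zeros are at most $2/\beta$. So, for some $1\le j\le2/\beta$, the set of $t$ such that $t$ and $t+j$ are both zeros has density at least $\beta^2/4$. These $t$ are zeros of $\sum_{i<k}\gamma_i(\mu_i^j-\mu_k^j)\mu_i^t$. For large $B$ this contradicts the induction hypothesis.
\end{proof}

\subsection{The standard majorant}
Let $m_0$ be admissible for $\cW$. By \eqref{eq:growth}, on each class modulo $m_0$ the numbers $|\Delta_p(n)|_p^{1/n}$ tend to a rational power of $p$. Write it as $p^{\alpha_p(n)}$, where $\alpha_p$ has period $m_0$. Then $\alpha_p=0$ for almost all $p$, and
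\begin{equation}\label{eq:standard}
U(n)=\Delta(n)\prod\nolimits_p p^{\lfloor n\alpha_p(n)\rfloor}
\end{equation}
is a recurrence of non-zero rational numbers.

\begin{Prop}\label{prop:standard}
The sequence \eqref{eq:standard} is a majorant. It is sharp if \eqref{eq:thin} holds.
\end{Prop}

\begin{proof}
We have $|R(n)/U(n)|=\prod_pu_p(n)$, where $u_p(n)=|\Delta_p(n)|_p\,p^{-\lfloor n\alpha_p(n)\rfloor}$ is an integral power of $p$. Each $u_p$ is bounded, satisfies $\log u_p(n)=o(n)$, and equals $1$ if $p\notin\mathbf P$. Moreover, there is $p_0$ such that $u_p(n)=|\Delta_p(n)|_p\le1$ for $p\ge p_0$ and $n\ge n_0$. So the numerator of $R(n)/U(n)$ is bounded, and $U$ is a majorant.

We claim that, after increasing $p_0$, we have uniformly for $p\ge p_0$
\begin{equation}\label{eq:average}
\sum_{n_0\le n\le N}-\log|\Delta_p(n)|_p=O(N\log N).
\end{equation}
Consider $w\in\cW$ on a class modulo $m_0$, written as in \eqref{eq:normal}. For $j\ge0$ let $\mathbf v(j)$ be the vector with entries $j^l\mu_i^j$, $0\le l\le\deg c_i$. The number of zeros of a non-degenerate recurrence is bounded in terms of its order \cite{Sch}. Hence there is $B$ such that any $B$ of the vectors $\mathbf v(j)$ span the whole space.

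For $n$ in the class and $m_0\mid j$, the number $w(n+j)$ is a linear form in $\mathbf v(j)$ whose coefficients depend only on $n$. One coefficient is $\mu_1^n$ times the leading coefficient of $c_1$, which is a $p$-adic unit for large $p$. Suppose that $|w(n+j)|_p\le e^{-y}$ for $B$ such values $j\le H$, where $H\ge1$. By Cramer's rule, a non-zero determinant formed from these $\mathbf v(j)$ has $p$-adic absolute value at most $e^{-y}$. Its height is $O(H)$, so $y=O(H)$ by Liouville's inequality. Therefore only $O(1+N/y)$ integers $n\le N$ satisfy $-\log|w(n)|_p>y$. There are none if $y>C_1N$, for a suitable constant $C_1$, again by Liouville's inequality. Integrating over $y$ gives \eqref{eq:average}.

It also follows that only primes $p\le e^{C_1N}$ contribute to $\prod_{p\ge p_0}u_p(n)$ for $n_0\le n\le N$. Hence
\[
\sum_{n\le N}-\log|R(n)/U(n)|\le o(N^2)+O\big(\#\{p\in\mathbf P\mid p\le e^{C_1N}\}\,N\log N\big).
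\]
Under \eqref{eq:thin} this is $o(N^2)$ along a sequence of values of $N$. The summands are bounded below. So each residue class contains $n\in[N/2,N]$ with $-\log|R(n)/U(n)|=o(N)$, and $U$ is sharp.
\end{proof}

\section{Analytic continuation and interpolation}\label{sec:analysis}

The first lemma is classical; compare \cite{Bie}.

\begin{Lem}\label{lem:interp}
Suppose that $f(s)=\sum y_ns^n$ converges in the unit disc and continues analytically across some point of the unit circle. Then there are $\zeta\in\C$ with $|\zeta|=1$, constants $\tau\in(0,\pi)$ and $\delta_0\in(0,1]$, and an entire function $g$ such that
\[
g(n)=\zeta^ny_n+O(e^{-\delta_0n}),\qquad \log|g(w)|\le\tau|\im w|+o(|w|)\quad(\re w\ge0).
\]
\end{Lem}

\begin{proof}
Choose $\zeta,\tau,\delta_0$ so that $f(\zeta s)$ is holomorphic near the sector $|s|\le e^{\delta_0}$, $|\arg s|\ge\tau$. Put $g(w)=\frac1{2\pi i}\int f(\zeta s)s^{-w-1}\,ds$. The path runs radially from $e^{\delta_0-i\tau}$ to $e^{-\epsilon-i\tau}$, anticlockwise along $|s|=e^{-\epsilon}$ to $e^{-\epsilon+i\tau}$, and radially to $e^{\delta_0+i\tau}$. The integral does not depend on $\epsilon>0$, and it is $O_\epsilon(e^{\epsilon\re w+\tau|\im w|})$ for $\re w\ge0$. For $w=n$, close the path along $|s|=e^{\delta_0}$ and apply Cauchy's formula.
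\end{proof}

\begin{Lem}\label{lem:small}
For $\tau\in(0,\pi)$ there is $\eta>0$, and for each $\delta\in(0,1]$ there is $\kappa\in(0,1)$, such that the following holds for all large $L$ and all real $x$. Let $F$ be holomorphic on $|w-x|\le2L$, with $|F(w)|\le e^{\tau|\im w|}$ there. Suppose that, for every $t\in[\kappa L,L]$, all but at most $\eta t$ integers $n\in[x-t,x]$ satisfy $|F(n)|\le e^{-\delta t}$. Then $|F(x)|\le e^{-\kappa L}$.
\end{Lem}

\begin{proof}
Put $\gamma=\pi-\tau$ and $\eta=\gamma/2048$. Fix $t\in[\kappa L,L]$ and put $l=\lfloor\delta t/10\rfloor$. The interval $[x-t,x-t/2]$ contains at least $t/(8l)$ disjoint blocks of $2l+1$ consecutive integers. At least $t/(16l)$ of them contain at most $\gamma l/128$ exceptional integers.

Take such a block, translate its centre to $0$, and let $E$ be its set of exceptional integers. Put
\[
\Phi(w)=F(w)\,e^{-\gamma w^2/(4l)}\prod_{n\in E}\frac{w-n}{3l}.
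\]
Then $|\Phi(n)|\le e^{-l}$ for all integers $|n|\le l$. On the boundary of the rectangle $|\re w|\le l+\frac12$, $|\im w|\le l$ we have $|\Phi(w)/\sin\pi w|\ll e^{-\gamma l/4}$. The residue theorem for $\Phi(w)/((w-u)\sin\pi w)$ therefore gives $|\Phi(u)|\ll le^{-\gamma l/4}$ for real $|u|\le l/4$. On this interval $\log(3l/|u-n|)$ is positive and has mean less than $7/2$. So the product over $E$ has modulus at least $e^{-7|E|}$ on half of the interval, and there $|F(u)|\le e^{-\gamma l/8}$.

Collecting the blocks, we obtain a set $X_t\subseteq[x-t,x-t/2]$ of measure at least $t/64$ on which $\log|F|\le-\gamma\delta t/100$.

Now translate $x$ to $0$. On each half of the disc of radius $\rho=2L$, the function $\log|F(w)|-\tau|\im w|$ is subharmonic and non-positive. The Poisson kernel of a half-disc at a point $u$ of the diameter is
\[
\frac{|\im w|}{\pi|w-u|^2}\cdot\frac{(\rho^2-|w|^2)(\rho^2-u^2)}{|\rho^2-wu|^2}\ \ge\ \frac{|\im w|}{25u^2}\qquad\text{for }|w|\le|u|\le\rho/4 .
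\]
Use the sets $X_t$ for $t=2^{-j}L$, $1\le j\le k$, and put $\kappa=2^{-k-1}$. For $|w|=\kappa L$ we get
\[
\log|F(w)|\le\big(\tau-k\gamma\delta/160000\big)|\im w|\le-2|\im w|,
\]
if $k$ is chosen large enough. Averaging over this circle gives $\log|F(0)|\le-\kappa L$.
\end{proof}

\section{Quotients by a majorant}\label{sec:quotient}

\begin{Thm}\label{thm:key}
Let $U$ be a majorant and let $m_0$ be admissible for $\cW\cup\{U\}$. Let $\cC$ be a union of classes modulo $m_0$ on which $|U(n)|^{1/n}$ has the same limit $\Lambda$. Suppose that $\sum_{n\in\cC}R(n)s^n$ continues analytically across some point of the circle $|s|=1/\Lambda$. Then there is a multiple $m$ of $m_0$ such that, on each class modulo $m$ in $\cC$, the quotient $a_n=R(n)/U(n)$ is eventually a rational function of $n$ or satisfies $\limsup|a_n|^{1/n}<1$.
\end{Thm}

The proof occupies this section. We construct recurrences with polynomial coefficients for the terms $a_n$ of small height in long intervals. A $q$-adic argument then shows that these terms occupy a periodic set of indices. This allows us to extend one of the recurrences to all large $n$.

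\subsection{Set-up}
By Proposition~\ref{prop:formula} and \eqref{eq:growth}, $|a_n|_p^{1/n}$ converges on each class modulo $m_0$. If the limit exceeds $1$ for some $p$, then the denominator of $a_n$ grows exponentially and $\limsup|a_n|^{1/n}<1$ on that class. We may delete such classes from $\cC$, and we may assume that $\cC$ remains non-empty. Thus
\begin{equation}\label{eq:fixedp}
\log\max\{1,|a_n|_p\}=o(n)\quad\text{on $\cC$, for each prime } p .
\end{equation}

For $n\in\cC$ put $h_n=h(a_n)$ and $y_n=\Lambda^{-n}R(n)$. For $n\notin\cC$ put $a_n=y_n=0$ and $h_n=\infty$. Apply Lemma~\ref{lem:interp} to $f(s)=\sum y_ns^n$ to obtain $\zeta,\tau,\delta_0,g$, and let $\eta$ be as in Lemma~\ref{lem:small}. Keeping only the dominant roots of $U$, and decreasing $\delta_0$ if necessary, we have
\begin{equation}\label{eq:dominant}
y_n=\sum_{i=1}^k\lambda_i^nc_i(n)a_n+O(e^{-\delta_0n}).
\end{equation}
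Here the $\lambda_i$ are algebraic of modulus $1$, and no quotient of two of them is a root of unity. Each $c_i$ is a polynomial on each class modulo $m_0$, and on each class in $\cC$ some $c_i$ is non-zero. Let $K$ be a number field containing these data and all roots and coefficients of the recurrences in $\cW\cup\{U\}$.

Call a residue class in $\cC$, to any modulus, \emph{good} if there are $0\ne Q\in\Z[X]$ and $B\in\N$ such that $Q(n)a_n\in\Z[1/B]$ for all large $n$ in the class. By \eqref{eq:fixedp}, $h_n=o(n)$ on each good class. Let $\cG$ be the union of the good classes.

Countably many functions of size $o(x)$ are eventually dominated by a single one. So we can fix a concave increasing function $\omega(x)=o(x)$ on $[0,\infty)$, with $\omega(x)\ge\max\{1,\log x\}$, such that:
\begin{itemize}
\item $|a_n|\le e^{\omega(n)-h_n}$ for all $n$ (recall that $U$ is a majorant);
\item $\log|g(w)|\le\tau|\im w|+\omega(|w|)$ for $\re w\ge0$;
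\item Lemma~\ref{lem:subspace} holds for the $\lambda_i$ and the complex absolute value, with a constant $C$ and with $\omega_0=\omega$;
\item on each good class, $h_n\le\omega(n)$ for all large $n$.
\end{itemize}

\subsection{Auxiliary recurrences}
Given integer-valued polynomials $P_0,\dots,P_{J-1}$ and a set $\cN\subseteq\cC$, put
\[
z(n)=\sum_{j<J}P_j(n)y_{n+j},\qquad b_i(n)=\sum_{j<J,\ n+j\in\cN}P_j(n)\lambda_i^jc_i(n+j)a_{n+j},
\]
and $\mathbf b=(b_1,\dots,b_k)$. Call $n$ \emph{$u$-regular} if $h_{n+j}\ge u$ for all $0\le j<J$ with $n+j\notin\cN$.

\begin{Lem}\label{lem:step}
Let $0<\delta\le\delta_0$, let $\kappa$ be as in Lemma~\ref{lem:small}, and put $\epsilon=\delta\kappa/(3C+6)$. Let $x\in\N$ and $L\le x/2$, with $L/\omega(x)$ sufficiently large in terms of $\delta$ and $J$. Suppose that
\begin{enumerate}[\rm(i)]
\item $|P_j(w)|\le e^{\epsilon L}$ for all $j$ and $|w-x|\le2L$;
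\item for each $t\in[\kappa L,L]$, all but at most $\eta t$ integers $n\in[x-t,x]$ are $\delta t$-regular and satisfy $\mathbf b(n)=0$.
\end{enumerate}
Then $|z(x)|\le e^{-\epsilon L}$. If moreover $x$ is $\delta\kappa L$-regular and $h_{x+j}\le\epsilon L/J$ for all $j<J$ with $x+j\in\cN$, then $\mathbf b(x)=0$.
\end{Lem}

Note that $\epsilon$ does not depend on $J$.

\begin{proof}
Put $F(w)=\sum_jP_j(w)\zeta^{-j}g(w+j)$. All factors $e^{O_J(\omega(x))}$ may be absorbed in $e^{\epsilon L}$. Thus $|F(w)|\le e^{2\epsilon L+\tau|\im w|}$ for $|w-x|\le2L$. An integer $n\in[x-L,x]$ satisfies $n\ge L$. Hence, using \eqref{eq:dominant},
\[
|\zeta^{-n}F(n)-z(n)|\le\tfrac12e^{2\epsilon L-\delta_0L},\qquad
\Big|z(n)-\sum\nolimits_i\lambda_i^nb_i(n)\Big|\le\tfrac12e^{2\epsilon L-u},
\]
where the second bound holds if $n$ is $u$-regular and $u\le\delta_0L$. By (ii), Lemma~\ref{lem:small} applies to $e^{-2\epsilon L}F$. It follows that $|z(x)|\le2e^{(2\epsilon-\delta\kappa)L}\le e^{-\epsilon L}$.

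Under the additional assumptions we have
\[
\Big|\sum\nolimits_i\lambda_i^xb_i(x)\Big|\le3e^{(2\epsilon-\delta\kappa)L}=3e^{-(3C+4)\epsilon L},
\]
and $h(b_i(x))\le3\epsilon L\le x/C$. Lemma~\ref{lem:subspace} forces $\mathbf b(x)=0$.
\end{proof}

A \emph{sequence of windows} consists of intervals of integers $I_\nu=[N_\nu,N_\nu+L_\nu)$ with $L_\nu\le N_\nu$ and $\omega(N_\nu)=o(L_\nu)$. We usually omit the index $\nu$. The sequence is \emph{separated} if it comes with thresholds $H=o(L)$, where $H\ge\omega(2N)$, such that only $o(L)$ integers $n\in I$ satisfy $H<h_n<L$. In this case we put $\cN_\nu=\{n\in\cC\mid h_n\le H\}$.

\begin{Lem}\label{lem:pigeon}
Consider a sequence of windows, numbers $H=o(L)$ and subsets $X\subseteq I$ with $|X|\ge\beta L$, where $\beta\ge0$ is fixed. There is a separated sequence of windows $I'\subseteq I$, with thresholds $H'\ge H$, such that $|X\cap I'|\ge\beta|I'|/2$ for large $\nu$.
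\end{Lem}

\begin{proof}
We may assume that $H$ is an integer and $H\ge\omega(4N)$. Let the integer $r=r_\nu$ tend to infinity so slowly that $r^{r+1}H\le L$. For some $0\le j<r$, at most $L/r$ integers $n\in I$ satisfy $r^jH<h_n<r^{j+1}H$. Put $H'=r^jH$ and $L'=rH'\le L/r$. Cut $I$ into intervals of length $L'$ and a shorter remainder. The intervals with more than $L'/\sqrt r$ of these integers have total length at most $L/\sqrt r$. One of the others can serve as $I'$.
\end{proof}

In particular, separated sequences exist.

\begin{Lem}\label{lem:siegel}
There is $J\in\N$ with the following property. For each separated sequence of windows there are integer-valued polynomials $P_0,\dots,P_{J-1}$, depending on $\nu$, not all zero and of degree $o(L)$, such that
\begin{equation}\label{eq:size}
\log|P_j(w)|\le o(1)\max\{L,|w-N|\}\quad\text{uniformly for } w\in\C,
\end{equation}
and such that, with $\cN=\cN_\nu$, we have $\mathbf b(n)=0$ for all but $o(L)$ integers $n\in I$.
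\end{Lem}

\begin{proof}
Take $\kappa,\epsilon$ from Lemma~\ref{lem:step} for $\delta=\delta_0$. The function $\phi(u)=2u\log(e+e/u)$ is increasing and tends to $0$ as $u\to0$. Fix $J$ with $\sqrt J\ge2k[K:\Q]$ and $\phi(2/\sqrt J)<\epsilon/3$.

Let $\theta\in(0,1)$ be fixed, and put $L_0=\lceil\theta L\rceil$ and $T=\lceil L_0/\sqrt J\,\rceil$. We seek
\[
P_j(w)=\sum_{l<T}p_{jl}\binom{w-N}l,\qquad p_{jl}\in\Z,
\]
such that $\mathbf b(n)=0$ for $N\le n<N+L_0$. This amounts to at most $k[K:\Q]L_0$ linear equations over $\Z$, in at least twice as many unknowns. For $l\le T$ and $|w-N|\le M$ we have $|\binom{w-N}l|\le e^{M\phi(T/M)/2}$. So, after clearing denominators, the coefficients are at most $e^{L_0\phi(T/L_0)/2+O_J(H)}$. Siegel's lemma gives a non-zero solution with
\begin{equation}\label{eq:siegel}
\log|P_j(w)|\le M\phi(T/M)+O_J(H)\quad\text{whenever } M\ge\max\{L_0,|w-N|\}.
\end{equation}

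All but $o(L)$ integers in $I$ are $L$-regular. We claim that, for large $\nu$, each $L$-regular $x\in I$ satisfies $\mathbf b(x)=0$. This holds for $x<N+L_0$. For larger $x$ we use induction and apply Lemma~\ref{lem:step} with $L'=x-N\in[L_0,L]$ in place of $L$. Condition (i) follows from \eqref{eq:siegel} with $M=3L'$. Condition (ii) holds because the only exceptions are $x$ and the $o(L)$ irregular integers. Finally, $H\le\epsilon L'/J$. This proves the claim.

The degrees are at most $\theta L$. By \eqref{eq:siegel}, the bound \eqref{eq:size} holds with $\phi(\theta)+o(1)$ in place of $o(1)$. Now let $\theta$ tend to $0$ sufficiently slowly with $\nu$.
\end{proof}

\subsection{The terms of small height}

\begin{Prop}\label{prop:gap}
The set $\cG$ is a union of good classes to a single modulus. For each sequence of windows and each choice of $H=o(L)$, only $o(L)$ integers $n\in I\smallsetminus\cG$ satisfy $h_n\le H$.
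\end{Prop}

\begin{proof}
By Lemma~\ref{lem:pigeon} it suffices to treat a separated sequence with its thresholds. Fix an arbitrary non-principal ultrafilter on the indices $\nu$. All limits and estimates in this proof are taken along it. Put $\tilde a_n=a_n$ for $n\in\cN_\nu$, and $\tilde a_n=0$ otherwise.

\smallskip
\emph{Step 1: the local patterns of $\cN_\nu$ are periodic.}
Let $\mathbb F$ be the field of families of rational functions over $K$ of degree $o(L)$, two families being identified if they agree along the ultrafilter. Consider families of functions $\Z\to K$, modulo those that vanish at all but $o(L)$ points of $I$. They form an $\mathbb F$-vector space, on which the shift $\sigma$ acts bijectively and semilinearly.

Lemma~\ref{lem:siegel} gives the non-trivial relation $\sum_jP_j\lambda_i^j\sigma^j(c_i\tilde a)=0$. Solving for its first and its last non-zero term, we see that all shifts of $c_i\tilde a$ lie in a finite-dimensional space $V_i$. On each class modulo $m_0$ in $\cC$ we can divide by some $c_i$. Hence all shifts of $\tilde a$ lie in the sum of the spaces $1_{\mathcal A}V_i$, where $\mathcal A$ runs over the classes modulo $m_0$. So the $\sigma^j\tilde a$, $j\in\Z$, span a space of finite dimension $r$.

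Choose $n\in I$ uniformly at random. Let $\Pr$ be the limit of the distribution of $(n,\cN_\nu-n)$ on the compact space of pairs $(x,Y)$ with $x\in\widehat\Z$ and $Y\subseteq\Z$. It is invariant under $(x,Y)\mapsto(x+1,Y-1)$.

Suppose that $\sigma^j\tilde a$ lies in the span of the $\sigma^l\tilde a$ with $l$ in a finite set $E$. Then the event that $j\in Y$ and $E\cap Y=\varnothing$ has probability zero. So, almost surely, there is a finite set $E$ such that $\Z\smallsetminus Y$ consists of exactly those $j$ for which $\sigma^j\tilde a$ lies in the span of the $\sigma^l\tilde a$, $l\in E$. Thus $Y$ almost surely belongs to a countable family. By invariance, a value taken with positive probability has only finitely many translates, so it is periodic.

Consequently, almost every $(x,Y)$ belongs to an event
\begin{equation}\label{eq:atom}
Y=Y_0,\quad x\equiv a\pmod m
\end{equation}
of probability $\beta>0$, where $m_0\mid m$ and $Y_0+m=Y_0$. Fix such an event.

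\smallskip
\emph{Step 2: if $j\in Y_0$, then the class of $a+j$ modulo $m$ is good.}
By invariance we may take $j=0$. The class of $a$ then lies in $\cC$. On it, write
\[
U(n)=c(n)U^*(n),\qquad U^*(n)=\sum\nolimits_ic_i^*(n)\mu_i^n\qquad(n\ge n_0)
\]
according to \eqref{eq:normal}, where $c\in K[X]$ and the $c_i^*\in K[X]$ have no common factor. It suffices to show that, for all sufficiently large primes $q$, we have $|c(n)a_n|_q\le1$ for all $n\ge n_0$ in the class. Indeed, we can then take for $Q$ any non-zero multiple of $c$ in $\Z[X]$.

Let $q$ be large, and suppose that $|a_{n_1}|_q>\Theta:=|c(n_1)|_q^{-1}$ for some such $n_1$. Let $\ell$ be the order of the multiplicative group of the residue field of $K$ at $q$. Put $M=mq^{e_0}$ with $e_0$ large, and consider $n=n_1+Mt$ for $t\ge0$. Then $|c(n)|_q=|c(n_1)|_q$. Moreover, $|a_n|_q=|w(n)/U(n)|_q$ for some $w\in\cW$, and the characteristic roots of $w$ and $U$ are $q$-adic units. So $|a_n|_q=|a_{n_1}|_q$ whenever $\ell\mid t$.

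In the residue field, $U^*(n)$ becomes $\sum_ic_i^*(n_1)\mu_i^{n_1}(\mu_i^M)^t$. Its coefficients are not all zero, because the $c_i^*$ are coprime and $q$ is large. Let $E_0\subseteq\Z/\ell\Z$ be its set of zeros. Since $R(n)$ is an integer, we obtain
\begin{equation}\label{eq:poles}
|a_n|_q>\Theta\ \text{ if } t\equiv0\!\!\pmod\ell,\qquad |a_n|_q\le\Theta\ \text{ if } t\bmod\ell\notin E_0 .
\end{equation}
In particular, $0\in E_0$. For $i\neq i'$, the residue of $(\mu_i/\mu_{i'})^M$ has the same order as that of $(\mu_i/\mu_{i'})^m$, and this order tends to infinity with $q$. By Lemma~\ref{lem:zeros} we may assume that $|E_0|<\beta\ell/(6r+6)$.

For each subset $\Sigma\subseteq\{0,\dots,\ell-1\}$ of size $r+1$, fix a non-trivial relation
\begin{equation}\label{eq:relation}
\sum_{j\in\Sigma}P_{\Sigma,j}(n)\,\tilde a_{n+Mj}=0
\end{equation}
with polynomials of degree $o(L)$, valid for all but $o(L)$ integers $n\in I$. Choose $e=e_\nu$ so that $q^e=o(L)$ and the sum of all these degrees is $o(q^e)$. For $\alpha\in\overline\Q_q$, the function $|n-\alpha|_q$ is constant and non-zero on every class modulo $q^e$ with at most one exception. Hence, outside $o(q^e)$ exceptional classes, each non-zero $P_{\Sigma,j}$ has constant non-zero $q$-adic absolute value on each class modulo $q^e$.

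By invariance under the shift by $m$, the event that $Y=Y_0$ and $x\equiv n_1\pmod M$ has probability $\beta/q^{e_0}\ge\beta/M$. So a proportion of at least $\beta-o(1)$ of the integers $t$ with $n=n_1+Mt\in I$ satisfy $n+Mj\in\cN_\nu$ for $0\le j<\ell$. Discard those $t$ for which $n$ lies in an exceptional class or one of the relations fails. In some class of $t$ modulo $q^e$, the remaining $t$ still form a proportion of at least $\beta/2$. As $q\nmid\ell$ and $\ell q^e=o(L)$, they meet at least $\beta\ell/3$ classes modulo $\ell$.

Among these $t$ we can successively choose $t_0,\dots,t_r$ with $t_i-t_{i'}\notin E_0$ modulo $\ell$ for $i\ne i'$, since each choice excludes at most $2|E_0|$ classes. Let $\Sigma=\{j_0,\dots,j_r\}$, where $j_i\equiv-t_i\pmod\ell$. The absolute values $|P_{\Sigma,j}|_q$ are the same at all the points $n_1+Mt_i$. Choose $i$ so that $|P_{\Sigma,j_i}|_q$ is maximal, and evaluate \eqref{eq:relation} at $n=n_1+Mt_i$. By \eqref{eq:poles}, the term with $j=j_i$ is $q$-adically strictly larger than all the others. This is a contradiction.

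\smallskip
\emph{Step 3: conclusion.}
Let $\mathcal A$ be a good class and $\overline{\mathcal A}$ its closure in $\widehat\Z$. Since $H\ge\omega(2N)$, we have $\mathcal A\cap I\subseteq\cN_\nu$ for large $\nu$. So, almost surely, $x+j\in\overline{\mathcal A}$ implies $j\in Y$. Suppose that $\mathcal A$ meets the class of $a+j$ modulo $m$. For every $x\equiv a\pmod m$ there is $j'\equiv j\pmod m$ with $x+j'\in\overline{\mathcal A}$. As \eqref{eq:atom} has positive probability and $Y_0$ has period $m$, it follows that $j\in Y_0$.

Together with Step 2, this shows that $\cG=(a+Y_0)\cap\N$ is a union of good classes modulo $m$. This holds for every event \eqref{eq:atom}. So, almost surely, $0\in Y$ implies $x\in\overline\cG$. In other words, $|(\cN_\nu\cap I)\smallsetminus\cG|=o(L)$ along the ultrafilter. As the ultrafilter was arbitrary, this holds as $\nu\to\infty$.
\end{proof}

Arguing by contradiction, we obtain a uniform version. For each $\eta'>0$ there are $\delta\in(0,\delta_0]$ and $B$ such that
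\begin{equation}\label{eq:uniform}
\#\{n\in[N,N+t]\smallsetminus\cG\mid h_n\le\delta t\}\le\eta't\qquad\text{whenever } B\omega(N)\le t\le N .
\end{equation}

\subsection{Passing to all large $n$}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
Take $J$ from Lemma~\ref{lem:siegel}, then $\delta$ from \eqref{eq:uniform} with $\eta'=\eta/(2J)$, and then $\kappa,\epsilon$ from Lemma~\ref{lem:step}. Choose a separated sequence of windows, with polynomials $P_j$ as in Lemma~\ref{lem:siegel}. From now on $\mathbf b$ and regularity refer to $\cN=\cG$. By Proposition~\ref{prop:gap}, $\cN_\nu$ and $\cG$ differ at only $o(L)$ points of $I$. So we still have $\mathbf b(n)=0$ for all but $o(L)$ integers $n\in I$. Fix one sufficiently large $\nu$.

For $x\ge N+L$ put $L(x)=\min\{x-N,x/2\}$. This function is increasing and at least $L$. By concavity, $L(x)/\omega(x)\ge L/(2\omega(N))$, which is as large as we please. We prove by induction on $x\ge N+L$ that
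\[
|z(x)|\le e^{-\epsilon L(x)},\qquad\text{and }\ \mathbf b(x)=0\ \text{ if $x$ is $\delta\kappa L(x)$-regular.}
\]
We apply Lemma~\ref{lem:step} with $L(x)$ in place of $L$. Condition (i) follows from \eqref{eq:size}, as $x-N\le2L(x)$. For (ii), let $\kappa L(x)\le t\le L(x)$. By \eqref{eq:uniform}, at most $\eta t/2+J^2$ integers in $[x-t,x]$ fail to be $\delta t$-regular. A $\delta t$-regular $n$ with $N+L\le n<x$ satisfies $\mathbf b(n)=0$ by induction, since $t\ge\kappa L(n)$. Apart from $x$ itself, the other exceptions lie in $I$, and there are at most $\eta\kappa L/4\le\eta t/4$ of them. So (ii) holds. Finally, $h_{x+j}\le\omega(x+j)\le\epsilon L(x)/J$ for $x+j\in\cG$. This completes the induction.

Thus $\sum z(n)s^n$ converges in a disc of radius greater than $1$. Up to a Laurent polynomial, it is the image of $f$ under the non-zero differential operator $\sum_jP_j(s\frac d{ds})\circ s^{-j}$. By the theory of linear differential equations, $f$ continues across all but finitely many points of the unit circle.

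The same is then true of $\sum_{n\notin\cG}y_ns^n$, which is a linear combination of rotations of $f$. Lemma~\ref{lem:interp} provides an interpolating function $g_1$ for this series, with its own constants. Use \eqref{eq:uniform} with the corresponding value of $\eta$. It yields $\delta_1>0$ such that, after division by a factor $e^{o(x)}$, the function $g_1$ satisfies the hypotheses of Lemma~\ref{lem:small} with $\delta=\delta_1$ and $L=x/2$, for all large $x$. So $g_1(x)$ is exponentially small. Since $|U(n)|^{1/n}\to\Lambda$ on $\cC$, we conclude that
\[
\limsup_{n\in\cC\smallsetminus\cG}|a_n|^{1/n}<1 .
\]

It follows from this and \eqref{eq:dominant} that $\sum_i\lambda_i^nb_i(n)$ is exponentially small too. As $h(b_i(n))=o(n)$, Lemma~\ref{lem:subspace} gives $\mathbf b(n)=0$ for all large $n$. So each sequence $c_i(n)a_n1_\cG(n)$ satisfies a non-trivial linear recurrence with polynomial coefficients. This property is preserved under restriction to a residue class and under multiplication by a rational function \cite{St}.

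Consider one of the finitely many good classes that make up $\cG$, say $n=n_1+mt$ with $m_0\mid m$, and let $Q,B$ be as in the definition. The rational numbers $r_t=Q(n)a_n$ satisfy such a recurrence, and $|r_t|\le e^{o(t)}$. So $\sum r_ts^t$ converges in the unit disc and continues across some point of the unit circle. By \eqref{eq:fixedp}, the numbers $r_0,\dots,r_t$ have a common denominator of size $e^{o(t)}$. The P\'olya--Carlson theorem for such denominators \cite[Thm.~1.2]{BGNS} says that a series with these properties is a rational function whose poles are roots of unity. Hence $r_t$ is eventually a polynomial on each class to some modulus, and $a_n$ is eventually a rational function there.
\end{proof}

\section{The dichotomy for coincidence Reidemeister zeta functions}\label{sec:dichotomy}

We use two standard facts. First, $Z$ and $Z^*=sZ'/Z$ have the same natural boundaries: if one of them continues across an arc, then the other continues across a subarc. Secondly, if $R/U$ is eventually a rational function on a residue class, then $R$ is a recurrence on that class. This follows from the Hadamard quotient theorem \cite{vdP}, by which an integer-valued quotient of two recurrences is a recurrence.

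We begin with the case considered in \cite{FK}. Assume (T), and let $(\xi_i,\eta_i)$, $1\le i\le d$, be the pairs of eigenvalues on $V$. For each $p$ choose $I(p)\subseteq\{1,\dots,d\}$ so that the pairs with $i\notin I(p)$ are those occurring on $D_p$. Put
\[
b=\prod_p\prod_{i\notin I(p)}\max\{|\xi_i|_p,|\eta_i|_p\},\qquad
\Lambda=b\prod_{i=1}^d\max\{|\xi_i|_\infty,|\eta_i|_\infty\}.
\]

\begin{Thm}\label{thm:triang}
Assume \textup{(T)}, and suppose that $\limsup_nR(mn)^{1/(mn)}=\Lambda$ for every $m\in\N$; this holds under \eqref{eq:thin}. If $|\xi_i|_p=|\eta_i|_p$ for some $p$ and some $i\notin I(p)$, then the circle of convergence $|s|=1/\Lambda$ is a natural boundary for $Z$. Otherwise $Z$ is rational.
\end{Thm}

\begin{proof}
The factor of $b$ at $p$ is the Gauss norm of $\det(X\varphi-\psi\mid D_p)\in\Q_p[X]$, so it is an integral power of $p$. Apply \eqref{eq:growth} to each factor $\xi_i^n-\eta_i^n$. It shows that the standard majorant is $U(n)=b^n\Delta(n)$ and that $|U(n)|^{1/n}\to\Lambda$. By Proposition~\ref{prop:standard}, the hypothesis holds under \eqref{eq:thin}. Furthermore,
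\[
E(n):=|U(n)|/R(n)=\prod|(\xi_i/\eta_i)^n-1|_p^{-1}\in\N,
\]
where the product runs over all $(p,i)$ with $i\notin I(p)$ and $|\xi_i|_p=|\eta_i|_p$.

Suppose that there is no such $(p,i)$, so that $R=|U|$. The non-real pairs $(\xi_i,\eta_i)$ occur together with their conjugates, and the real pairs have $|\xi_i|\neq|\eta_i|$ by tameness. So the sign of $\Delta(n)$ is $\pm(\pm1)^n$. Thus $R(n)$ is a sum of terms $\pm w^n$, and $Z$ is rational.

Suppose that there is such a $(p,i)$, but that the circle is not a natural boundary. By Theorem~\ref{thm:key} and our hypothesis, $E$ is eventually a rational function on the multiples of some $m$. Being integer-valued, it agrees there with a polynomial $P$. Since $E(j!)\to0$ in $\Z_p$, we have $P(0)=0$. Hence $q\mid E(mq)$ for all large primes $q$. For some $i$ this gives $|(\xi_i/\eta_i)^{mq}-1|_q<1$, and hence $|(\xi_i/\eta_i)^m-1|_q<1$. This is impossible for large $q$, because $\xi_i^m\ne\eta_i^m$.
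\end{proof}

The next two examples show what happens without (T). Put $M=\left(\begin{smallmatrix}1&2\\-2&1\end{smallmatrix}\right)$ and $x_n+iy_n=(1+2i)^n$. The argument of $1+2i$ is an irrational multiple of $\pi$, so both $x_n/5^{n/2}$ and $y_n/5^{n/2}$ are dense in $[-1,1]$ along every residue class.

\begin{Ex}\label{ex:Z2}
On $\Z^2$ take $\varphi=M$ and $\psi=\left(\begin{smallmatrix}3&0\\0&0\end{smallmatrix}\right)$. Then $\Delta(n)=5^n-3^nx_n$ is prime to $3$, so the pair is tame. The sign $R(n)/\Delta(n)$ is not eventually constant on any residue class. By Theorem~\ref{thm:key}, the circle $|s|=1/(3\sqrt5)$ is a natural boundary, although $\mathbf P=\varnothing$.
\end{Ex}

\begin{Ex}\label{ex:Z4}
On $\Z^4$ take the direct sum of the pair in Example~\ref{ex:alg} and the pair $\big(\left(\begin{smallmatrix}0&5\\1&0\end{smallmatrix}\right),M\big)$. A direct calculation gives
\[
R(n)=\begin{cases}(2^n-1)\,|5^{n/2}-(1+2i)^n|^2&\text{for even } n,\\ 4\cdot5^{(n-1)/2}\,|y_n|&\text{for odd } n.\end{cases}
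\]
The even part is a recurrence with growth rate $10$. By Theorem~\ref{thm:key}, the odd part has the natural boundary $|s|=1/5$. So $Z$ has radius of convergence $1/10$, while its natural boundary has radius $1/5$.
\end{Ex}

\begin{Ex}\label{ex:poles}
The assumption in Theorem~\ref{thm:main}(3) cannot simply be omitted. Let $G$ be obtained from $\Z$ by inverting $2$ and all primes modulo which $2$ has even order. Take $\varphi=2$ and $\psi=\mathrm{id}$. Then $R(n)=2^{n'}-1$, where $n'$ is the odd part of $n$. So $Z^*(s)=\sum_{j\ge0}\sum_{n\text{ odd}}(2^n-1)s^{2^jn}$ is meromorphic in the unit disc, with poles on each of the circles $|s|^{2^j}=1/2$.
\end{Ex}

We finish by proving the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Parts (1) and (4) are Propositions~\ref{prop:formula} and~\ref{prop:standard}. Let $U$ be a majorant and let $m_0$ be admissible for $\cW\cup\{U\}$. Let $\Lambda=\Lambda_1>\dots>\Lambda_r$ be the limits of $|U(n)|^{1/n}$ on the classes modulo $m_0$. They are at least $1$, because $1\le R(n)\le|U(n)|e^{o(n)}$. Let $\cC_j$ be the union of the classes with limit $\Lambda_j$. The series $F_j(s)=\sum_{n\in\cC_j}R(n)s^n$ converges for $|s|<1/\Lambda_j$, and $Z^*=\sum_jF_j$.

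(2) If (i) fails, then $F_1$ continues across some point of $|s|=1/\Lambda$. Theorem~\ref{thm:key} and the Hadamard quotient theorem give (ii). Conversely, under (ii), $Z^*$ is the sum of a rational function and a function holomorphic in a larger disc, so (i) fails.

(3) Sharpness excludes the second alternative in Theorem~\ref{thm:key}. So, for each $j$, there are two possibilities. Either $F_j$ has the natural boundary $|s|=1/\Lambda_j$, or $R/U$ is eventually a rational function on each class to some modulus in $\cC_j$, in which case $F_j$ is rational. If the latter holds for all $j$, then $Z^*$ is rational, and integrating $Z^*(s)/s$ gives the stated form of $Z$. Otherwise, let $j$ be the least index for which the former holds. Then (b) holds with $\rho=1/\Lambda_j$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The standard majorant is sharp, and
\[
R(n)/U(n)=\operatorname{sgn}\Delta(n)\prod_{p\in\mathbf P}u_p(n)
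\]
in the notation of the proof of Proposition~\ref{prop:standard}. The values of a non-constant rational function on a residue class involve infinitely many primes. So (a) holds if and only if the sign of $\Delta$ and all the $u_p$ are eventually periodic. As $\log u_p(n)=o(n)$, this is equivalent to the stated condition.
\end{proof}

\end{document}
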